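# Amplitude gap and exact dynamical transitions of the harmonically forced pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The undamped pendulum driven by a harmonic torque of amplitude $0<f<1$ and frequency $2/3\le\Omega<1$ is treated without averaging. An exact law for the energy drawn in each half-period yields an amplitude gap: there is an interval in which the all-time amplitude of no motion, regular or chaotic, can lie. The stationary transition is shown to be a single fold. Strictly below it, the trajectory starting from rest becomes exactly asymptotic to the unstable stationary state, and its amplitude jumps across the gap. For $\Omega$ near 1 this second threshold is unique. We give it in closed form, including its dependence on the phase of release. For release at a maximum of the force, the formula reproduces two published numerical thresholds to all four decimals.

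## I. Introduction

A pendulum under a harmonic torque is the standard example of nonlinear resonance, and work on it follows two lines. The first is rigorous and concerns special solutions, such as periodic orbits [2–4] and horseshoes [5]. The second averages over the fast phase and describes transients. Its central object is the Limiting Phase Trajectory (LPT), the orbit that starts from rest [6, 7].

Using a one-harmonic Bessel approximation, Manevitch, Smirnov and Romeo [1] predicted two transitions. At the stationary one, two periodic responses merge. At the non-stationary one, the LPT meets the dynamic separatrix and its amplitude grows abruptly. Gendelman and coworkers obtained the same saddle mechanism for several wells by action–angle averaging [8, 9]. These conclusions concern integrable averaged equations. They come with no control of the error at finite amplitude or over unbounded time, and their thresholds do not depend on the phase of release.

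The aim here is to establish both transitions for the original equation, with no small parameter. We also prove a stronger property, an amplitude gap valid for all initial conditions and all time. The tools are classical: Sturm comparison, reflection, convexity as the source of a fold [10], and shooting [11]. To our knowledge, the gap, the exact LPT transition and the phase-dependent corrections to its threshold are new.

Section II derives the energy law and the stationary regimes. Section III treats the gap and the non-stationary transition. Section IV locates the thresholds and compares them with the Poincaré sections of [1].

## II. Governing equation and exact approach

With the phase of the force taken as time, the equation of motion is

$$q''+\lambda\sin q=F\sin t,\qquad \lambda=\Omega^{-2},\quad F=\lambda f. \tag{1}$$

Throughout, $2/3\le\Omega<1$ and $0<f<1$, so that $1<\lambda\le 9/4$. If $q(t)$ is a solution, so are $-q(-t)$, $q(\pi-t)$ and $q_n(t)=(-1)^nq(t+n\pi)$.

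**Linear estimates.** An equation of the form

$$w''+k(t)w=g(t),\qquad |k|\le 9/4, \tag{2}$$

is satisfied by differences and variations of solutions ($g=0$), by $q$ itself ($g=F\sin t$), and by $q'$ ($g=F\cos t$).

Measure time $s$ from any instant, forward or backward. Let $\psi$ and $\phi$ be the homogeneous solutions with initial data $(0,1)$ and $(1,0)$. Sturm comparison gives

$$\tfrac23\sin\tfrac{3s}2\le\psi(s)\le\tfrac23\sinh\tfrac{3s}2,\qquad 0\le s\le\pi/2. \tag{3}$$

Duhamel's formula then gives a *positivity rule*: if $w(0)=0$, $w'(0)\ge0$ and $g>0$ on $(0,s_1)$, with $s_1\le\pi/2$, then $w>0$ on $(0,s_1]$.

Likewise $\phi\ge\cos(3s/2)$ on $[0,\pi/3]$, and $|\phi|\le\cosh(3s/2)$. Therefore

$$\int_0^{\pi/2}\phi\cos s\,ds\ \ge\ \frac35-\int_{\pi/3}^{\pi/2}\cosh\tfrac{3s}{2}\cos s\,ds\ >\ 0.6-0.44=0.16. \tag{4}$$

**Energy exchange.** The energy $H=\frac12q'^2+\lambda(1-\cos q)-Fq\sin t$ obeys $H'=-Fq\cos t$. Put

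$$U(x)=\lambda(1-\cos x)-Fx,\qquad B=\pi-\arcsin f .$$

The function $U$ increases strictly on $[\arcsin f,B]$. We sample the motion through

$$x_n=q_n(\tfrac\pi2),\quad v_n=q_n'(\tfrac\pi2),\quad \ell_n=-q_n(0),\quad H_n=H(n\pi+\tfrac\pi2)=\tfrac12v_n^2+U(x_n).$$

Thus $\ell_n>0$ means that the pendulum lags behind the force at $t=n\pi$.

The function $w(s)=q_n(s)+q_n(-s)$ is a difference of two solutions, with $w(0)=-2\ell_n$ and $w'(0)=0$. Also $H_n-H_{n-1}=-F\int_0^{\pi/2}w\cos s\,ds$. By (4), every solution satisfies the exact law

$$H_n-H_{n-1}=2F\kappa_n\ell_n,\qquad \kappa_n>0.16. \tag{5}$$

**Stationary states.** These are the solutions with $q(t+\pi)=-q(t)$. By (5) they vanish at $t=0$. Hence they are odd, and $q'(\pi/2)=0$. Conversely, $q(0)=q'(\pi/2)=0$ implies stationarity.

By (3), for each real $x$ there is exactly one solution $y$ with $y(0)=0$ and $y(\pi/2)=x$. It depends analytically on $(x,F)$. The stationary states correspond to the zeros of

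$$P(x)=y'(\pi/2).$$

Let $\psi,\phi$ now refer to $k=\lambda\cos y$, starting at $t=0$. Then $\partial_xy=\hat\psi:=\psi/\psi(\pi/2)$ is positive on $(0,\pi/2]$, and Green's identity gives

$$P_x=\hat\psi'(\tfrac\pi2),\qquad P_F=\int_0^{\pi/2}\hat\psi\sin t\,dt>0,\qquad P_{xx}=\lambda\int_0^{\pi/2}\hat\psi^3\sin y\,dt. \tag{6}$$

Write $u=y'(0)$, which increases with $x$. Suppose $u\le0$ and $y'$ first vanishes at some $t_1\in[0,\pi/2)$. Then $y''(t_1)\ge0$, and the positivity rule for $y'$ gives $P>0$. So $P\le0$ leaves two possibilities on $(0,\pi/2]$: either $u<0$ and $y$ decreases, or $u>0$ and $y>0$.

Let $x_*$ correspond to $u=0$. Since $y''\le F\sin t$ while $0\le y\le\pi$, this solution satisfies $0<y\le F(\pi/2-1)<\pi/2$ on $(0,\pi/2]$. As $x$ grows from $x_*$ to $\pi$, the graph of $y$ cannot touch $\pi$ at an interior point, because $y''=F\sin t>0$ there. By (6), $P_{xx}>0$ on $[x_*,\pi]$.

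Let $Q_0$ be the amplitude of the free oscillation of frequency $\Omega$; it is about $2.3$ at $\Omega=2/3$. For $F=0$, the function $P$ is odd, strictly convex on $[0,\pi]$, and zero at $0$ and $Q_0$. Since $P_F>0$, and in view of the two possibilities above, for $F>0$ we have

$$P>0\quad\text{on }[-Q_0,x_*]\cup[Q_0,\pi].$$

The minimum of $P$ over $[0,\pi]$ is negative at $F=0$ and increases strictly with $F$. The identity $P=\int_0^{\pi/2}(F\sin t-\lambda\sin y+y)\sin t\,dt$ shows that it can be nonpositive only if

$$f\le\frac4\pi\max_{0\le y\le\pi}(\sin y-\Omega^2y)<0.52. \tag{7}$$

Hence the minimum vanishes at exactly one value $f=f_1(\Omega)$. For $f\le f_1$, the set $\{x\in[0,\pi]:P\le0\}$ is an interval $[Q_e,Q_s]\subset(0,Q_0)$, which shrinks to a point at $f_1$. Its endpoints define the in-phase states $q_e$ and $q_s$.

Since $y''$ is bounded, $P\to-\infty$ as $x\to-\infty$. The largest negative zero $-Q_a<-Q_0$ defines an antiphase state $q_a$, which is monotone on $[0,\pi/2]$. There cannot be two antiphase states $-z_1,-z_2$ with $0<z_1<z_2\le\pi$, since this would give

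$$0=\int_0^{\pi/2}z_1z_2\left[\frac{\lambda\sin z_1+F\sin t}{z_1}-\frac{\lambda\sin z_2+F\sin t}{z_2}\right]dt>0 .$$

**Monotonicity of the energy.** We next show that

$$G(x):=\tfrac12P(x)^2+U(x)\quad\text{satisfies}\quad G'>0\ \text{ on }[Q_e,Q_s]. \tag{8}$$

Put $\nu=\sqrt\lambda$ and $\chi=\cos\nu(\pi/2-t)$, so that $\chi(0)<0$. Green's identity for $y-F\sin t/(\lambda-1)$ reads

$$\Big(u-\frac F{\lambda-1}\Big)|\chi(0)|=\lambda\int_0^{\pi/2}(y-\sin y)\chi\,dt-P .$$

The function $\chi$ changes sign once, at $t_*=\frac\pi2(1-1/\nu)\le\pi/6$, and is odd about $t_*$. On $[0,\pi/3]$ we have $y'\ge u\phi\ge0$, so $y-\sin y$ increases on $[0,2t_*]$. The integral is therefore positive, and $u>F/(\lambda-1)\ge0.8F$.

On the other hand, $G=u^2/2-F\int_0^{\pi/2}y\cos t\,dt$. By (3),

$$\frac{dG}{du}=u-F\int_0^{\pi/2}\psi\cos t\,dt\ \ge\ u-\frac8{39}\Big(\sinh\frac{3\pi}4-\frac32\Big)F\ >\ u-0.77F>0 .$$

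This proves (8).

At a zero of $P$ we have $G'=U'=-y''(\pi/2)$. Thus $\arcsin f<Q_e\le Q_s<B$. The positivity rule, applied to $y'$ backward from $\pi/2$, shows that $q_e$ and $q_s$ increase on $[0,\pi/2]$. So $Q_e$ and $Q_s$ are their amplitudes.

Finally, let $T$ be the half-period Poincaré map $q\mapsto q_1$. At a stationary state the variational equation has an even $\pi$-periodic coefficient, so [12]

$$\operatorname{tr}DT=2-4\phi(\tfrac\pi2)\psi'(\tfrac\pi2),\qquad \psi(\pi)=2\psi(\tfrac\pi2)\psi'(\tfrac\pi2).$$

Green's identity for $y'$, together with (4), gives $\phi(\pi/2)y''(\pi/2)=F\int_0^{\pi/2}\phi\cos t\,dt>0$. Hence $\phi(\pi/2)<0$ at $q_s$. For $f<f_1$ we also have $\psi'(\pi/2)>0$, because $P_x(Q_s)>0$. Thus the trace exceeds 2. Since $\psi(\pi)\ne0$, the eigendirections are transversal to the line $\ell=0$.

> **Result 1 (stationary transition).** Among stationary states of amplitude at most $\pi$, there are exactly two in-phase states for $f<f_1$, one for $f=f_1$, and none for $f>f_1$. The only possible antiphase state is $q_a$. For $f<f_1$ the amplitudes satisfy $Q_e<Q_s<Q_0<Q_a$, and $q_s$ is a saddle of $T$ with positive multipliers.

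## III. Dynamical transitions

We now turn to arbitrary solutions. Set

$$Q_*=\min(Q_a,B).$$

This exceeds $Q_s$ whenever $Q_s$ exists. Since $Q_a=\int_0^{\pi/2}t\,q_a''\,dt\le\lambda(\pi^2/8+f)$, we have $Q_*=Q_a$ for $f\le0.1$. This covers the phase portraits and Poincaré sections of [1].

**Maxima of the energy.** For fixed $x_n$, the lag $\ell_n$ vanishes at $v_n=P(x_n)$. By (3), its derivative in $v_n$ is at least $\sqrt2/3$. Applying this also to $q_n(\pi-t)$, we obtain a smooth function $\alpha\ge\sqrt2/3$ such that

$$\ell_n=\alpha(x_n,v_n)\,[v_n-P(x_n)],\qquad \ell_{n+1}=\alpha(x_n,-v_n)\,[v_n+P(x_n)]. \tag{9}$$

Call $n$ a *peak* if $H_n\ge H_{n\pm1}$. By (5) and (9), this is equivalent to $|v_n|\le-P(x_n)$. At a peak with $|x_n|<Q_*$, the sign of $P$ and (8) give

$$f\le f_1,\qquad Q_e\le x_n\le Q_s,\qquad H_n\le G(x_n)\le U(Q_s). \tag{10}$$

Unless $q=q_s$, we have $f<f_1$ and $H_n<U(Q_s)$.

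**Motion between sampling times.** For $\arcsin f\le a<B$,

$$x_n<B,\quad H_n\le U(a)\quad\Longrightarrow\quad q_n\le a\ \text{ on }[-\pi/2,3\pi/2]. \tag{11}$$

Indeed, the hypotheses give $x_n\le a$. Suppose $q_n$ reaches a level $a'\in(a,B)$. After reflection, we may assume that it does so in $(\pi/2,3\pi/2]$, for the first time at $t_1$. Integrating $(\frac12q_n'^2+U(q_n))'=-F(1-\sin t)q_n'$ by parts yields

$$U(a')\le H_n-F\int_{\pi/2}^{t_1}(a'-q_n)\,|\cos t|\,dt\le U(a),$$

which is impossible.

**The gap.** Let $\sup_{\mathbb R}|q|<Q_*$. Then $q'$ and the $H_n$ are bounded. Choose $n_j$ such that $H_{n_j}\to\sup H_n$ and $(x_{n_j},v_{n_j})$ converges. The limit of $q_{n_j}$ is a solution with a peak at index 0, to which (10) applies.

Hence $f\le f_1$, $\sup|q|\ge Q_e$, and $H_n\le U(Q_s)$ for all $n$. Now (11) gives $q\le Q_s$ from even $n$ and $-q\le Q_s$ from odd $n$.

> **Result 2 (amplitude gap).** Every solution of (1) satisfies
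> $$\sup_{t\in\mathbb R}|q(t)|\in[Q_e,Q_s]\cup[Q_*,\infty].$$
> For $f>f_1$ the first interval is absent.

The values $Q_e$, $Q_s$ and $Q_a$ are attained by the stationary states. The gap is therefore optimal whenever $Q_*=Q_a$.

**Motion from rest.** Let $q(t_0)=q'(t_0)=0$. By symmetry we may take $0\le t_0<\pi$.

First, $q>0$ on $(t_0,\pi]$. For $t_0\ge\pi/2$ this is the positivity rule. For $t_0<\pi/2$, the rule gives $q>0$ on $[0,\pi/2]\setminus\{t_0\}$ and, applied to $q'$, gives $v_0>0$. Then (3) shows that $q(\pi/2+s)>q(\pi/2-s)$ for $0<s\le\pi/2$. In both cases $\ell_1>0$, and $x_0\le F(\pi/2-1)<B$ by the estimate used for $x_*$.

Let $N$ be the first $n\ge1$ with $\ell_{n+1}\le0$, and set $N=\infty$ if there is none. By (5), $H_0<H_1<\dots<H_N$. We call the time from $t_0$ to $N\pi+\pi/2$ the *first beat*, and denote by $A$ the supremum of $|q|$ over it. There are three cases.

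*Small beat: $A<Q_*$ and $N<\infty$.* The index $N$ is a peak, and $q\ne q_s$ because $q_s$ has only simple zeros. So $f<f_1$ and $H_N<U(Q_s)$. Applying (11) for $0\le n\le N$ gives $A<Q_s$.

*Critical beat: $A<Q_*$ and $N=\infty$.* The $H_n$ increase and are bounded, so $\sum\ell_n<\infty$ by (5). By (9), $v_n\to0$ and $P(x_n)\to0$. Since $U(x_n)$ converges, $x_n$ tends to $Q_e$ or to $Q_s$. It does so from below, because $U(x_n)\le H_n<\lim H_n$.

Suppose the limit is $Q_e$, which includes the case $f=f_1$. Then $P(x_n)>0$ for large $n$. Equation (9) gives $0<v_n\le C\ell_{n+1}$ and

$$\ell_n\le\frac{\alpha(x_n,v_n)}{\alpha(x_n,-v_n)}\,\ell_{n+1}\le(1+C'\ell_{n+1})\,\ell_{n+1}.$$

The product $\prod(1+C'\ell_n)$ converges, so the $\ell_n$ are bounded away from zero. This is a contradiction. Hence $f<f_1$ and $q-q_s\to0$. By (11), $A=Q_s$.

*Large beat: $A\ge Q_*$.* This is the only possibility for $f\ge f_1$.

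We now vary $f$, keeping $\Omega$ and $t_0$ fixed.

Small beats occur on an open set. This follows from continuity and $Q_s<\min(Q_0,B)\le Q_*$ if $\ell_{N+1}<0$. If $\ell_{N+1}=0$, then $q$ is odd about $(N+1)\pi$, so

$$\ell_{N+2}=-\ell_N<0,\qquad x_{N+1}=x_N,\qquad H_{N+1}=H_N.$$

Nearby beats then end by index $N+1$, up to which (11) still gives $|q|<Q_s$.

Large beats also occur on an open set. Only $f\le f_1$ needs checking. There $|q|>Q_s$ at some instant of the beat. This inequality persists under small changes of $f$, as do the finitely many preceding inequalities $\ell_n>0$.

As $f\to0$, $q/F$ converges on compact intervals to the linear response. The limit of $\ell_n/F$ is $R\sin((\nu-1)n\pi+\theta)$ for some $\theta$ and $R\ne0$. Since $0<\nu-1\le1/2$, this is negative for some $n\ge2$. Thus $N$ stays bounded, $A=O(f)$, and the beat is small.

By connectedness, the critical values of $f$ form a nonempty compact set $\mathcal C\subset(0,f_1)$.

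To see that $\mathcal C$ is finite, fix one of its points and a large index $m$. For nearby $f$, the beat is critical exactly when $(x_m,v_m)$ lies on the local stable manifold of $q_s$:

- If the beat is critical, all later $H_n$ lie in the short interval $[H_m,U(Q_s)]$. Equations (5) and (9) then keep the orbit near $q_s$.
- On that manifold the orbit stays near $q_s$ and $\ell_n$ keeps its sign, because the multiplier is positive and the manifold is transversal to $\ell=0$.

The local stable manifold of a saddle of an analytic map depends analytically on parameters. So $\mathcal C$ is locally the zero set of an analytic function. Its accumulation points form an open and closed proper subset of $(0,f_1)$, which must be empty.

> **Result 3 (non-stationary transition).** For every $\Omega\in[2/3,1)$ and every release phase, there is a finite nonempty set of critical forcing amplitudes, all strictly below $f_1$. At each of them, the sampled energy of the LPT increases forever and the LPT converges to $q_s$.
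>
> At every other $f$, either $A<Q_s$ or $A\ge Q_*$. The first alternative holds below the least critical value, and the second above the greatest. The alternative changes only at critical values.

For $t_0=0$ or $\pi/2$, the LPT is respectively odd or even about $t_0$. A critical LPT is then an exact homoclinic orbit of $q_s$.

## IV. Poincaré sections

To locate the transitions, we study the section near the saddle as $\delta=1-\Omega\to0$. All estimates are uniform in $t_0$.

**Normal form.** Put $p=\Omega q'$, $b=f/[2(1+\Omega)]$, and

$$q=(X+b)\sin t-Y\cos t,\qquad p=(X-b)\cos t+Y\sin t .$$

Up to the differential of a function periodic in $t$, the Poincaré–Cartan form $p\,dq-\Omega H\,dt$ becomes $Y\,dX-(K_2+W)\,dt/\Omega$, where

$$K_2=\frac\delta2(X^2+Y^2)-\frac f2X-\frac{fb}4,\qquad W=1-\cos q-\frac{q^2}2 .$$

The shift $b$ has removed the counter-rotating part of the force exactly. We have $\ell_n=Y(n\pi)$, and the rest state is $(X,Y)=b(\cos2t_0,\sin2t_0)$.

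Give $X,Y,\delta,f$ the weights $1,1,2,3$, treating $1/\Omega$ and $1/(1+\Omega)$ as coefficients. Every term has weight at least 4. Every time-dependent term has degree at least 4 in $(X,Y,f)$. A Poisson bracket adds the weights and subtracts 2, and does the same to degrees.

Finitely many canonical averaging steps [13], with $\pi$-periodic polynomial generators, therefore produce an autonomous Hamiltonian $K$ and a remainder of weight at least 12. They preserve the Poincaré–Cartan form up to an exact differential. The difference $K-K_2$ has degree at least 4, and the change of variables is the identity up to terms of degree 3. Since the rest state is $O(f)$,

$$K(\text{rest})=-b^2[\Omega+(1+\Omega)c]+O(f^4),\qquad c=\cos2t_0. \tag{12}$$

Now set $(X,Y)=(f/\delta)(\xi,\eta)$ and $\gamma=f^2/\delta^3$, and use the slow time $\delta t/\Omega$. By (7), $\gamma$ is bounded on $\mathcal C$. After division by $f^2/\delta$, a monomial of even degree $d$ and weight $w$ acquires the factor $\gamma^{(d-2)/2}\delta^{(w-4)/2}$. Only even degrees occur. The Hamiltonian is thus $h+O(\delta^4)$, where

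$$h=\frac{\delta K}{f^2}=h_0+O(\delta),\qquad h_0=\frac{r^2}2-\frac\xi2-\frac{\gamma r^4}{64},\qquad r^2=\xi^2+\eta^2 .$$

These estimates hold on compact sets, with derivatives in $\xi,\eta,\gamma$, uniformly in time.

**Uniqueness of the threshold.** The compact level $h_0=0$ contains a critical point only for $\gamma=128/27$. For every other $\gamma\ge0$, the orbit of the origin is periodic. It crosses $\eta=0$ transversally at the origin, so it visits $\eta<0$. Continuous dependence then gives $N<\infty$ for small $\delta$ and nearby $\gamma$. Hence all critical values of $\gamma$ tend to $128/27$.

At that value, the origin lies on the inner loop of the saddle $(3/2,0)$. Both unstable branches visit $\eta<0$: the inner one at once, and the outer one after passing $(-3,0)$. For small $\delta$, a critical LPT enters a small fixed neighbourhood of the saddle. It cannot leave, since it would then follow one of these branches and acquire a negative lag.

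We use the following form of the Lyapunov–Perron theorem [14]. Suppose a smooth field with a hyperbolic equilibrium is perturbed by a field that is $O(\epsilon)$, with its derivatives in state and parameters, uniformly in time. Then exactly one solution stays near the equilibrium for all time. That solution and its local stable manifold move by $O(\epsilon)$, together with their first derivatives in state and parameters.

Here $\epsilon=\delta^4$, and the solution is $q_s$. We impose membership in its stable manifold at a fixed slow time, up to which $h$ is conserved within $O(\delta^4)$. This gives

$$h(\text{rest})-h(\text{saddle})=O(\delta^4). \tag{13}$$

The $\gamma$-derivative of the right side is also $O(\delta^4)$, while that of the left side tends to $(3/2)^4/64$. So (13) has at most one root near $128/27$. By Result 3, $\mathcal C$ consists of exactly one point, which we call $f_2$.

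**Location of the threshold.** Let $\mathcal L$ be the mean Lagrangian of the unstable state,

$$\mathcal L=\big\langle\tfrac12\Omega^2q_s'^2+\cos q_s-1+fq_s\sin t\big\rangle .$$

Integrating the Poincaré–Cartan form over $q_s$ in the new variables gives $\mathcal L=-K(\text{saddle})+O(f^2\delta^3)$. At the threshold, $\delta^3$ is of order $f^2$. Equations (12) and (13) therefore yield

$$\mathcal L=\frac{\Omega+(1+\Omega)c}{4(1+\Omega)^2}\,f^2+O(f^4). \tag{14}$$

First-order averaging amounts to replacing the right side by zero.

To evaluate $\mathcal L$, write $q_s=Q\sin t+Q_3\sin3t+\cdots$. The implicit function theorem determines the higher harmonics from $Q$, with $Q_3=O(Q^3)$ and the rest $O(Q^5)$. Up to $O(Q^{10})$, they contribute $\frac14(9\Omega^2-J_0)Q_3^2-J_3Q_3$ to the mean Lagrangian, where $J_m=J_m(Q)$ are Bessel functions. Eliminating $Q_3$, we find that $\mathcal L$ is a critical value of

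$$\mathcal R(Q)=\frac{\Omega^2Q^2}4+J_0-1+\frac{fQ}2-\frac{J_3^2}{9\Omega^2-J_0}+O(Q^{10}).$$

With $\sigma=1-\Omega^2=O(Q^2)$, this becomes

$$\mathcal R=\frac{fQ}2-\frac{\sigma Q^2}4+\frac{Q^4}{64}-\frac{Q^6}{2048}+\frac{Q^8}{65536}-\frac{\sigma Q^6}{16384}+O(Q^{10}).$$

Put $\varepsilon=(16f)^{2/3}$, $Q=\sqrt\varepsilon\,\rho$ and $\sigma=\varepsilon S$. Then (14) reads

$$16S=\frac2\rho+\rho^2-\varepsilon\Big(\frac{\rho^4}{32}+\frac{1+2c}{64\rho^2}\Big)+\varepsilon^2\Big(\frac{\rho^6}{1024}-\frac{S\rho^4}{256}-\frac{cS}{128\rho^2}\Big)+O(\varepsilon^3).$$

The condition $\mathcal R_Q=0$ makes the right side stationary in $\rho$ to the same order. Hence $\rho=1+\varepsilon(3-2c)/192+O(\varepsilon^2)$, and

$$16S=3-\frac{3+2c}{64}\,\varepsilon+\Big[\frac{1-6c}{4096}-\frac{(3-2c)^2}{12288}\Big]\varepsilon^2+O(\varepsilon^3).$$

The fold follows in the same way from $\mathcal R_Q=\mathcal R_{QQ}=0$.

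> **Result 4 (thresholds).** For $\Omega$ sufficiently close to 1, there is exactly one critical forcing amplitude $f_2$. It satisfies (14). With $\varepsilon=(16f_2)^{2/3}$ and $c=\cos2t_0$,
> $$\Omega^2=1-\frac3{16}\varepsilon+\frac{3+2c}{1024}\varepsilon^2+\frac{3+3c+2c^2}{98304}\varepsilon^3+O(\varepsilon^4). \tag{15}$$
> With $\mu=(4f_1)^{2/3}$, the stationary threshold satisfies
> $$\Omega^2=1-\frac38\mu+\frac3{512}\mu^2+\frac{13}{32768}\mu^3+O(\mu^4). \tag{16}$$

The linear terms are the known quasi-linear thresholds [7, 8]. The release phase enters (15) at order $f^{4/3}$. No phase-independent formula can therefore have an error of smaller order for all phases, whereas the error of (15) is $O(f^{8/3})$.

The table compares the truncated formulas with the values reported in [1] for the Poincaré sections, where $\Omega=\omega+0.1$. Our entries come from substitution in (15) and (16); no integration was performed.

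| Transition | $f$ | Reported in [1] | Present formulas |
|---|---|---|---|
| Stationary | 0.06 | 0.925 | 0.9252 |
| Non-stationary | 0.06 | 0.9047 | 0.9047 ($t_0=\pi/2$); 0.9068 ($t_0=0$) |
| Non-stationary | 0.08 | 0.8834 | 0.8834 ($t_0=\pi/2$); 0.8865 ($t_0=0$) |

The analytical prediction of [1] for the second row is $0.9106$. That paper writes the force as a sine but does not state the release phase used in its computations. The agreement suggests $t_0=\pi/2$, but this is our inference.

## V. Conclusions

Both transitions predicted by the LPT method occur in the original pendulum equation throughout $2/3\le\Omega<1$. The abrupt growth of the oscillations reflects a gap that constrains every solution for all time. In particular, a chaotic orbit that once exceeds the amplitude of the unstable state has all-time amplitude at least $Q_*$.

Uniqueness of the critical forcing is proved only near $\Omega=1$; elsewhere we prove existence and finiteness. The remainders in (15) and (16) are asymptotic, without explicit constants. The bound $2/3$ comes from the estimates behind (4) and (8) and is not claimed to be optimal. Splitting of the dynamic separatrix is neither assumed nor proved.
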